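# An asymptotic upper bound theorem for centrally symmetric polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine asymptotically how many $(k-1)$-dimensional faces a centrally symmetric $d$-dimensional polytope with $N$ vertices can have. Suppose that $k\to\infty$ and that $d/k$ grows faster than every power of $\ln k$. We prove that (1) for large $N$, the least possible proportion of $k$-subsets of vertices not accounted for by faces is $k^{-(1+o(1))d/(2k)}$, and (2) the trivial bound $2^k\binom{N/2}{k}$ on the number of faces gives the right proportion of missing faces up to the threshold $N=k^{(1+o(1))d/(2k)}$, and not beyond it. In particular, the best constant $\delta_k$ in the estimate $f_{k-1}\ge(1-\delta_k^d)\binom Nk$ of Barvinok, Lee and Novik is $k^{-(1+o(1))/(2k)}$.

## 1. Introduction and main results

Let $P\subset\mathbb R^d$ be a *polytope*, that is, the convex hull of finitely many points, and let $f_j(P)$ be the number of its $j$-dimensional faces. We call $P$ *centrally symmetric* when $P=-P$. This paper concerns the largest value of $f_{k-1}(P)$ among centrally symmetric $d$-dimensional polytopes with $N$ vertices.

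Without symmetry the answer is classical. By McMullen's Upper Bound Theorem [Mc70], the maximum is attained by cyclic polytopes, and for $k\le d/2$ it equals $\binom Nk$.

With symmetry, two antipodal vertices never lie on a proper face, so $f_{k-1}(P)\le 2^k\binom{N/2}{k}$. Polytopes attaining this bound are called *$k$-neighborly*. They exist with $d\,2^{cd/k}$ vertices [LN06], [RV05], and cannot have more than $d\,2^{Cd/k}$ vertices [LN06]. For $k=2$, the largest number of vertices lies between $2^{d-1}+2$ and $2^d$, see [NZ18] and [LN06]. For large $N$, Barvinok and Novik [BN08] proved that
$$f_{k-1}(P)\ \le\ \frac N{N-1}\left(1-2^{-d}\right)\binom Nk \qquad\text{for } 2\le k\le d/2 .$$

Barvinok, Lee and Novik [BLN13a] showed that the missing proportion can indeed be exponentially small in $d$. Let $\delta_k$ be the infimum of all $\delta>0$ such that, in arbitrarily high dimensions $d$, there are centrally symmetric polytopes with arbitrarily many vertices $N$ and
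$$f_{k-1}(P)\ \ge\ \left(1-\delta^d\right)\binom Nk .$$
For $k>2$, the explicit construction of [BLN13a] gives $\delta_k\le(1-5^{-k+1})^{5/(24k+4)}$, and that of [BLN13b] gives $\delta_k\le 2^{-3/(20k^22^k)}$. Replacing the vertices of the random neighborly polytopes of [LN06] by clusters, as is done in [BLN13b], gives $\delta_k\le e^{-c/k}$. These results place $\ln(1/\delta_k)$ between $c/k$ and $\ln 2$. Finding the limiting proportion of faces, or at least better bounds, is posed as a problem in Section 4 of Novik's survey [No19].

We show that neither end of this range is correct:
$$\ln\frac1{\delta_k}\ =\ \frac{\ln k+O(\ln\ln k)}{2k}.$$
Our estimates hold for every $N$. Below, $C, C_0, C_1,\ldots$ denote positive absolute constants.

**(1.1) Theorem.** *Let $2\le k\le d$, and let $P$ be a centrally symmetric $d$-dimensional polytope with $N$ vertices. Then*
$$f_{k-1}(P)\ \le\ \left(1-(Ck)^{-d/(2k-2)}\right)\frac{N^k}{k!}.$$

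**(1.2) Theorem.** *Let $k\ge3$ and $d\ge 2k$, and put*
$$\theta=\frac{C\ln\ln k}{\ln\min\{k,\ d/k\}}.$$
*For every even $N\ge 2d$ there is a centrally symmetric $d$-dimensional polytope $P$ with $N$ vertices and*
$$f_{k-1}(P)\ \ge\ \left(1-k^{-(1-\theta)d/(2k)}\right)2^k\binom{N/2}{k}.$$

To compare the two theorems, define
$$\nu(d,N,k)=1-\frac{\max_P f_{k-1}(P)}{\binom Nk}\qquad\text{and}\qquad \nu_0(N,k)=1-\frac{2^k\binom{N/2}{k}}{\binom Nk}.$$
Thus $\nu_0$ is the proportion of $k$-subsets that contain an antipodal pair, and $1/N\le\nu_0\le k^2/N$.

**(1.3) Corollary.** *For $k,d,N$ and $\theta$ as in Theorem 1.2,*
$$\max\Bigl\{\nu_0,\ \tfrac12(Ck)^{-d/(2k-2)}\Bigr\}\ \le\ \nu(d,N,k)\ \le\ \nu_0+k^{-(1-\theta)d/(2k)}.$$
*In particular, $\ln(1/\delta_k)=\bigl(\ln k+O(\ln\ln k)\bigr)/(2k)$.*

Suppose that $k\to\infty$ and $\ln(d/k)/\ln\ln k\to\infty$, so that $\theta\to0$, and fix $\alpha>0$. The corollary exhibits a sharp threshold.

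- If $N\le k^{(1-\alpha)d/(2k)}$, then $\nu=(1+o(1))\nu_0$. Antipodal pairs account for almost all missing faces, far beyond the range in which neighborly polytopes exist.
- If $N\ge k^{(1+\alpha)d/(2k)}$, then $\nu/\nu_0\to\infty$ and $\nu=k^{-(1+o(1))d/(2k)}$, however large $N$ is.

The exponent $1/2$ comes from curvature on both sides. For Theorem 1.1, we replace the volume argument of [DG62], [LN06] and [BN08] by the economical coverings of Arya, da Fonseca and Mount [AFM24]. These resolve the boundary of a convex body to depth $1/k$ with only $(Ck)^{d/2}$ pieces.

For Theorem 1.2, we give each vertex a *cell* and a position on a sphere in $\mathbb R^D$. A vertex that is alone in its cell is exposed by a linear function on the sphere. This costs $D$ dimensions and tolerates errors of about $1/k$, even though the sphere carries about $k^{D/2}$ positions. The few cells containing several chosen vertices need a rougher function, which disturbs other cells. We remove the disturbance in layers. Each layer multiplies the number of disturbed cells by about $D$ and divides the size of the disturbance by $D$, until it drops to about $1/k$.

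Clusters on a moment curve are borrowed from [BLN13a] and [BLN13b]. Interpolating functions with small values off the support are the dual certificates of compressed sensing [CT05], and each layer is a hashing scheme of the kind used in [CCF04]. Corrections on successively smaller scales also appear in the construction of acute sets in [GH19].

Three limitations should be noted. Unlike the constructions of [BLN13a], ours is probabilistic. It says nothing for $d\le k\ln^C k$, and we do not know whether the constant $1/2$ persists in that range. Finally, the exact value of $\delta_k$ for a given $k\ge3$ remains undetermined.

Section 2 collects the tools. We prove Theorem 1.1 in Section 3, and Theorem 1.2 and Corollary 1.3 in Section 4. In Section 5 we translate the results into the language of error-correcting codes.

## 2. Preliminaries

We need the centrally symmetric case of the main covering theorem of [AFM24].

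**(2.1) Theorem.** *Let $K=-K\subset\mathbb R^d$ be a convex body and let $0<\rho\le1$. Then $K$ is covered by at most $(C_0/\rho)^{d/2}$ sets of the form $z+Q$, where $Q=-Q$ is a convex body and $z+2Q\subset(1+\rho)K$.*

The next lemma is a standard consequence of the Garnaev–Gluskin theorem.

**(2.2) Lemma.** *For $M\ge2$ and $k\ge1$ there is a space $\mathcal A$ of functions on $\{1,\ldots,M\}$, with $\dim\mathcal A\le C_1k\ln M$, that has the following property. Every function $a$ defined on a set $S$ of at most $k$ elements extends to a function in $\mathcal A$ whose absolute value outside $S$ is at most $\frac14\max_S|a|$.*

*Proof.* By [GG84], for $1\le n<M$ there is a subspace $E\subset\mathbb R^M$ of codimension $n$ on which $\|x\|_2\le C_2\sqrt{\ln(eM/n)/n}\,\|x\|_1$. Take $n=\lceil 25C_2^2k\ln(eM)\rceil$, and let $E=\{0\}$ if $n\ge M$. For $x\in E$ we have $\|x_S\|_1\le\sqrt k\|x\|_2\le\|x\|_1/5$, and so $\|x_S\|_1\le\|x_{S^c}\|_1/4$.

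Hence $x_{S^c}\mapsto-\langle a,x_S\rangle$ is a well-defined functional on the projection of $E$, of norm at most $\frac14\max_S|a|$ with respect to $\|\cdot\|_1$. By the Hahn–Banach theorem it is given by a vector $a'$ on $S^c$ with $\|a'\|_\infty\le\frac14\max_S|a|$. Then $(a,a')\in E^\perp$, and we take $\mathcal A=E^\perp$. ∎

We also use two Gaussian estimates, see [DS01]. Let $s>0$. Each of the following holds with probability at least $1-e^{-s^2/2}$:

- a standard Gaussian vector in $\mathbb R^D$ has length at most $\sqrt D+s$;
- a standard Gaussian $p\times R$ matrix with $p\le R$ has least singular value at least $\sqrt R-\sqrt p-s$.

**(2.3) Exposed tuples.** Let $\mathcal F$ be a linear space of real functions on a finite set $\Omega$. A *signed $k$-tuple* is a sequence $(\omega_1,\varepsilon_1),\ldots,(\omega_k,\varepsilon_k)$ in $\Omega\times\{-1,1\}$. We say that it is *exposed* by $\mathcal F$ if the $\omega_i$ are distinct and some $\phi\in\mathcal F$ satisfies
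$$\phi(\omega_i)=\varepsilon_i\ \text{ for all } i,\qquad |\phi(\omega)|<1\ \text{ for all other }\omega\in\Omega .$$
Let $p_k(\mathcal F)$ be the probability that a uniformly random signed $k$-tuple is not exposed.

**(2.4) Lemma.** *Let $r\ge1$, let $d\ge r(\dim\mathcal F+3k)$, and let $N\ge2d$ be even. Then there is a centrally symmetric $d$-dimensional polytope $P$ with $N$ vertices and*
$$f_{k-1}(P)\ \ge\ \bigl(1-p_k(\mathcal F)^r\bigr)\,2^k\binom{N/2}{k}.$$

*Proof.* Let $Z=\{1,\ldots,N/2\}$. For $i=1,\ldots,r$, choose maps $\omega_i:Z\to\Omega$ and $\sigma_i:Z\to\{-1,1\}$ independently and uniformly at random. Then choose an injective map $t_i:Z\to\mathbb R$ that sends the fibers of $\omega_i$ into pairwise disjoint closed intervals. Let $\mathcal G$ be a $d$-dimensional space of functions on $Z$ containing all functions
$$\sigma_i\cdot(\phi\circ\omega_i+q\circ t_i),\qquad \phi\in\mathcal F,\quad q\text{ a polynomial of degree less than }3k .$$
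Let $v_z\in\mathcal G^*$ be evaluation at $z$, and let $P=\operatorname{conv}(\pm v_z:\ z\in Z)$.

The vectors $v_z$ span $\mathcal G^*$, so $\dim P=d$. For small $\delta>0$, the function $\sigma_1\cdot\bigl(1-\delta(t_1-t_1(z))^2\bigr)$ has absolute value $1$ at $z$ and less than $1$ elsewhere. Hence the points $\pm v_z$ are $N$ distinct vertices. By polynomial interpolation, any $k$ of the $v_z$ are linearly independent.

Fix distinct $z_1,\ldots,z_k\in Z$ and signs $\varepsilon_1,\ldots,\varepsilon_k$. The $r$ signed tuples $\bigl(\omega_i(z_j),\,\varepsilon_j\sigma_i(z_j)\bigr)_{j\le k}$ are independent and uniform. So with probability $1-p_k(\mathcal F)^r$ one of them, say the $i$-th, is exposed by some $\phi$. In that case choose a polynomial $q_0$ of degree less than $k$ that has sign $-\varepsilon_j\sigma_i(z_j)$ on the interval containing $t_i(z_j)$, for every $j$. Put
$$q(t)=q_0(t)\prod_{j=1}^k\bigl(t-t_i(z_j)\bigr)^2 .$$
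For small $\delta>0$, the function $\sigma_i\cdot(\phi\circ\omega_i+\delta\, q\circ t_i)$ equals $\varepsilon_j$ at $z_j$ and has absolute value less than $1$ elsewhere. Therefore the vertices $\varepsilon_jv_{z_j}$ span a $(k-1)$-dimensional face. Taking the expected number of such faces completes the proof. ∎

## 3. Centrally symmetric polytopes miss many faces

**(3.1) Proposition.** *Let $K=-K\subset\mathbb R^d$ be a convex body and let $k\ge2$. Let $x_1,\ldots,x_k$ be independent random points with a common finitely supported distribution on $K$, symmetric about the origin. Then, with probability at least $(Ck)^{-d/(2k-2)}$, there is no linear functional $\phi$ with $|\phi|\le1$ on $K$ and $\phi(x_1)=\cdots=\phi(x_k)=1$.*

*Proof.* Apply Theorem 2.1 with $\rho=1/(2k-2)$. We obtain a cover of $K$ by sets $z_i+Q_i$, $i=1,\ldots,R$, where $R\le(Ck)^{d/2}$. Let $V$ be the support of the distribution. Partition $V^{k-1}$ into classes $A_1,\ldots,A_R$ so that the barycenter of every tuple in $A_i$ lies in $z_i+Q_i$. Let $B_i\subset V$ be the set of points that occur in some tuple of $A_i$.

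We claim that no such $\phi$ exists if $(x_1,\ldots,x_{k-1})\in A_i$ and $-x_k\in B_i$. Suppose that it does. Let $x$ be the barycenter of $x_1,\ldots,x_{k-1}$, and let $y$ be the barycenter of a tuple in $A_i$ that contains $-x_k$. Then
$$\phi(x)=1\qquad\text{and}\qquad\phi(y)\le1-\frac2{k-1}=1-4\rho .$$
Let $h=\max_{Q_i}\phi$. Since $x\in z_i+Q_i$ and $z_i+2Q_i\subset(1+\rho)K$, we have
$$1+h\ \le\ \phi(z_i)+2h\ \le\ 1+\rho .$$
Thus $\phi(x)-\phi(y)\le2h\le2\rho$, a contradiction.

Let $a_i$ be the probability that $(x_1,\ldots,x_{k-1})\in A_i$, and let $b_i$ be the probability that $-x_k\in B_i$. The distribution is symmetric and $A_i\subset B_i^{k-1}$, so $a_i\le b_i^{k-1}$. As $\sum a_i=1$, the required probability is at least
$$\sum_{i=1}^Ra_ib_i\ \ge\ \sum_{i=1}^Ra_i^{k/(k-1)}\ \ge\ R^{-1/(k-1)},$$
by convexity. ∎

**(3.2) Proof of Theorem 1.1.** Apply Proposition 3.1 to the uniform distribution on the vertices of $P$. Every $(k-1)$-dimensional face is proper and contains $k$ affinely independent vertices, which determine the face. Listed in any of $k!$ orders, they form a tuple for which a functional $\phi$ does exist. Hence $k!\,f_{k-1}(P)\le\bigl(1-(Ck)^{-d/(2k-2)}\bigr)N^k$. ∎

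## 4. Centrally symmetric polytopes with nearly the most faces

In view of Lemma 2.4, our task is to construct one good space of functions.

**(4.1) Proposition.** *Let $k$ be sufficiently large, let $L=\lceil\ln k\rceil$, and let $D$ be an integer with $L^{100}\le D\le k$. Then there is a space $\mathcal F$ of functions on a finite set such that*
$$\dim\mathcal F\le\Bigl(1+\frac{C_3}L\Bigr)Dk\qquad\text{and}\qquad p_k(\mathcal F)\le k^{-\left(1-96\frac{\ln L}{\ln D}\right)\frac D2}.$$

All estimates in Sections 4.2–4.6 hold for $k$ larger than an absolute constant, uniformly in $D$. We make no attempt to economize on powers of $L$.

**(4.2) The construction.** Put
$$M=\lceil e^{D/L}\rceil,\qquad m=DL^{10},\qquad n=\lceil k/L^{12}\rceil,\qquad \zeta=L^{-4}.$$
For $j\ge1$ put
$$s_j=L^3(DL^{23})^{j-1},\qquad \mu_j=\frac{ms_j}n,\qquad t_j=8(L+\mu_j),\qquad \beta_j=\frac{3L^3}{mD^{j-1}}.$$
In layer $j$, the number $s_j$ will bound the number of cells treated, and $\beta_j$ will bound the coefficients used.

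We have $D/k\le\mu_1\le D$. Let $J$ be the largest index with $\mu_J\le D$. Then $D^{J-1}\le k$, so
$$J\ \le\ 1+\frac{\ln k}{\ln D}\ \le\ L. \tag{4.2.1}$$
Moreover, $\mu_j\le1$ for $j<J$, and $\mu_J>L^{-23}$. It follows that $t_j\le9L$ for $j<J$, and $t_J\le\min\{9D,\ L^{25}\mu_J\}$. Since $\mu_J\beta_J=3L^{6+23(J-1)}/n$, we obtain
$$m\beta_{j+1}\ge4t_j\beta_j\quad\text{for } j<J,\qquad\qquad t_J\beta_J\le L^{44J}/k. \tag{4.2.2}$$

Let $\eta=L^{47J}/k$. By (4.2.1), $1/k\le\eta\le k^{-1/2}$. Choose a maximal subset $U$ of the unit sphere in $\mathbb R^D$ such that $\langle u,u'\rangle\le1-\eta$ for distinct $u,u'\in U$. The caps of chordal radius $\sqrt{2\eta}$ about the points of $U$ cover the sphere, and each has normalized area at most $(2\eta)^{(D-1)/2}$. Together with the usual packing estimate, this gives
$$(2\eta)^{-(D-1)/2}\ \le\ |U|\ \le\ k^D. \tag{4.2.3}$$

Next choose functions $\psi_1,\ldots,\psi_m:U\to\{-1,1\}$ such that $\bigl|\sum_b\psi_b(u)\psi_b(u')\bigr|\le\zeta m$ whenever $u\ne u'$. Random signs work, by Hoeffding's inequality and the bound $2k^{2D}e^{-\zeta^2m/2}<1$. For every $I\subset\{1,\ldots,m\}$ with $|I|\ge(1-\zeta)m$ we then have
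$$\Bigl|\frac1{|I|}\sum_{b\in I}\psi_b(u)\psi_b(u')\Bigr|\le3\zeta\qquad\text{for } u\ne u'. \tag{4.2.4}$$

Let $\Omega=\{1,\ldots,M\}\times U$. We call the first coordinate of $(c,u)\in\Omega$ its *cell*. We define
$$\mathcal F=\mathcal A+\mathcal B+\mathcal H_1+\cdots+\mathcal H_J$$
as follows.

- $\mathcal A$ is the space of Lemma 2.2, regarded as a space of functions of the cell.
- $\mathcal B$ consists of the functions $(c,u)\mapsto\langle G_cw,u\rangle$ with $w\in\mathbb R^R$. Here $R=\lceil(1+1/L)Dk\rceil$, and $G_1,\ldots,G_M$ are standard Gaussian $D\times R$ matrices.
- $\mathcal H_j$ is spanned by the functions $(c,u)\mapsto\mathbf 1[h_{j,b}(c)=x]\,\psi_b(u)$ with $1\le b\le m$ and $1\le x\le n$. Here the $h_{j,b}:\{1,\ldots,M\}\to\{1,\ldots,n\}$ are uniformly random maps.

All the random choices are independent. We have
$$\dim\mathcal F\ \le\ C_1k\ln M+R+Jmn\ \le\ (1+C_3/L)Dk .$$

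**(4.3) Typical tuples.** Call a signed $k$-tuple *typical* if its points are distinct and fewer than $L^3$ of them lie in the cell of an earlier point. A random tuple fails to be typical with probability at most
$$\frac{k^2}{|U|}+\Bigl(\frac{k^2}M\Bigr)^{L^3}\ \le\ \frac{k^2}{|U|}+k^{-D}. \tag{4.3.1}$$

Fix a typical tuple. A cell is *empty*, *simple* or *crowded* according to whether it contains no points, one point or several points of the tuple. Let $O$ be the set of non-empty cells. There are at most $L^3$ crowded cells, and each contains at most $L^3$ points of the tuple. For a simple cell $c$, we write $(c,u_c)$ for its point and $\varepsilon_c$ for its sign.

**(4.4) Lemma.** *With probability at least $1-k^{-D}$ there is $w\in\mathbb R^R$ such that $G_cw=L^{-2}\varepsilon_cu_c$ for simple $c$, $G_cw=0$ for crowded $c$, and $\|G_cw\|_2\le12/\sqrt L$ for empty $c$.*

*Proof.* Let $s=2\sqrt{DL}$, so that $e^{-s^2/2}\le k^{-2D}$. Stack the matrices $G_c$ for $c\in O$. Except with probability $k^{-2D}$, the resulting matrix has least singular value at least
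$$\sqrt R-\sqrt{Dk}-s\ \ge\ \frac{\sqrt{Dk}}{4L}.$$
The prescribed values form a vector of length at most $L^{-2}\sqrt k$. Hence the shortest solution $w$ has $\|w\|_2\le4/(L\sqrt D)$.

If $c$ is empty, then $G_c$ is independent of $w$. So, except with probability $k^{-2D}$,
$$\|G_cw\|_2\le\|w\|_2(\sqrt D+s)\le12/\sqrt L .$$
Finally, $(M+1)k^{-2D}\le k^{-D}$. ∎

Now fix a layer $j\le J$ and write $h_b=h_{j,b}$. A *slot* is a pair $(b,x)$. We say that the cell $c$ *holds* the $m$ slots $(b,h_b(c))$.

**(4.5) Lemma.** *Let $S\subset O$ be a fixed set with $|S|\le s_j$. With probability at least $1-3k^{-D}$, there are sets $I_c\subset\{1,\ldots,m\}$ for $c\in S$, with $|I_c|\ge(1-\zeta)m$, that have the following properties. Call the slots $(b,h_b(c))$ with $c\in S$ and $b\in I_c$ active.*

1. *Every active slot is held by exactly one cell of $S$.*
2. *Every cell outside $S$ holds at most $\zeta m$ active slots, and every cell of $O\setminus S$ holds at most $t_j$.*
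3. *At most $s_{j+1}$ cells of $O$ belong to $S$ or hold an active slot.*

*Proof.* Write $\mu=\mu_j$ and $t=t_j$. For a cell $c$, let $Y_c$ be the number of its slots that are also held by a cell of $S\setminus\{c\}$. Given the values of the maps on $S\setminus\{c\}$, this is a sum of $m$ independent indicators, each with mean at most $s_j/n$. Therefore
$$\mathbf E\,e^{\lambda Y_c}\le\exp\bigl((e^\lambda-1)\mu\bigr)\qquad\text{for }\lambda>0 .$$
Taking $\lambda=1$ and a union bound over the $M$ cells, we see that, except with probability $k^{-D}$,
$$Y_c\le t+2DL\qquad\text{for all } c. \tag{4.5.1}$$

Now condition on the values of the maps on $S$. The variables $Y_c$ for $c\in O\setminus S$ become independent. Call such a cell *heavy* if $Y_c>t$, and let $Y'_c=Y_c$ for heavy cells and $Y'_c=0$ otherwise. Then
$$\mathbf E\,e^{Y'_c}\ \le\ 1+\mathbf E\,e^{2Y_c-t}\ \le\ 1+e^{7\mu-t}\ \le\ 1+1/k .$$
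So, except with probability $k^{-D}$,
$$\sum_{c\in O\setminus S}Y'_c\le DL+1. \tag{4.5.2}$$
Let $W$ be the number of cells $c\in O\setminus S$ with $Y_c\ge1$. Then $\mathbf E\,e^W\le e^{2k\mu}$. So, except with probability $k^{-D}$,
$$W\le2k\mu+DL. \tag{4.5.3}$$

Assume (4.5.1)–(4.5.3). For $c\in S$, let $I_c$ consist of those $b$ for which the slot $(b,h_b(c))$ is held neither by another cell of $S$ nor by a heavy cell. This excludes at most $t+3DL+1\le\zeta m$ indices.

Part (1) holds by definition. A cell $c\notin S$ holds at most $Y_c\le\zeta m$ active slots, and a heavy cell holds none, which proves Part (2). Since $k\mu\le DL^{22}s_j$, we have $|S|+W\le s_{j+1}$, which proves Part (3). ∎

**(4.6) Proof of Proposition 4.1.** Let $S_1$ be the set of crowded cells. For $j=1,\ldots,J$ in turn, apply Lemma 4.5 to $S_j$ in layer $j$. Let $S_{j+1}$ consist of $S_j$ and the cells of $O$ that hold an active slot of that layer. The set $S_j$ depends only on the earlier layers, so the lemma applies. With probability at least $1-(3J+1)k^{-D}$, all these applications succeed and Lemma 4.4 holds. We show that the tuple is then exposed.

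Given coefficients $y_{c,b}$ for the active slots of layer $j$, with $|y_{c,b}|\le\beta_j$, define $g_j\in\mathcal H_j$ by
$$g_j(c',u)=\sum_{c\in S_j}\sum_{b\in I_c}y_{c,b}\,\mathbf 1[h_{j,b}(c')=h_{j,b}(c)]\,\psi_b(u),$$
where the sets $I_c$ are those of layer $j$. By Lemma 4.5,
$$\begin{aligned}
g_j(c,u)&=\textstyle\sum_{b\in I_c}y_{c,b}\psi_b(u) &&\text{if } c\in S_j,\\
|g_j(c,u)|&\le\zeta m\beta_j &&\text{if } c\notin S_j,\\
|g_j(c,u)|&\le t_j\beta_j &&\text{if } c\in O\setminus S_j,\\
g_j(c,u)&=0 &&\text{if } c\in O\setminus S_{j+1}.
\end{aligned} \tag{4.6.1}$$

*The first layer.* Let $c$ be crowded, with points $(c,u_i)$ and signs $\varepsilon_i$. We take
$$y_{c,b}=\frac1{|I_c|}\sum_i\lambda_i\psi_b(u_i).$$
The equations $g_1(c,u_i)=\varepsilon_i$ form a linear system for the $\lambda_i$ with unit diagonal. By (4.2.4), the absolute values of the off-diagonal entries in each row sum to at most $3\zeta L^3\le1/2$. Hence there is a solution with $|\lambda_i|\le2$, and then $|y_{c,b}|\le\beta_1$.

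At the other points of a crowded cell, $|g_1|\le6\zeta L^3=6/L$. On all remaining cells, $|g_1|\le\zeta m\beta_1=3/L$.

*The later layers.* For $j\ge2$, take $y_{c,b}=0$ if $c$ is crowded, and $y_{c,b}=\beta_j\varepsilon_c\psi_b(u_c)$ if $c\in S_j$ is simple. Then $g_j$ vanishes on crowded cells, and everywhere
$$\sum_{j\ge2}|g_j|\ \le\ m\sum_{j\ge2}\beta_j\ \le\ 6L^3/D .$$

*The exposing function.* Take $w$ from Lemma 4.4 and put
$$g(c,u)=\langle G_cw,u\rangle+g_1(c,u)+\cdots+g_J(c,u).$$
The estimates above show that $g$ has the prescribed values at the points of the tuple in crowded cells, and that $|g|\le1/4$ at every other point of $\Omega$.

By Lemma 2.2, there is $a\in\mathcal A$ with $a(c)=0$ for crowded $c$, with $a(c)=\varepsilon_c-g(c,u_c)$ for simple $c$, and with $|a(c)|\le1/2$ for empty $c$. Then $\phi=a+g$ has the prescribed values at all points of the tuple. It satisfies $|\phi|<1$ on empty cells and at the other points of crowded cells.

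It remains to consider a point $(c,u)$ with $c$ simple and $u\ne u_c$. For a function $F$ on $\Omega$, write
$$\Delta(F)=\varepsilon_c\bigl(F(c,u_c)-F(c,u)\bigr).$$
Then $\varepsilon_c\phi(c,u)=1-\Delta(g)$ and $\Delta(g)\le1/2$. So it suffices to prove that $\Delta(g)>0$.

If $c\in S_j$, then $j\ge2$, and (4.2.4) gives
$$\Delta(g_j)\ \ge\ \beta_j|I_c|(1-3\zeta)\ \ge\ m\beta_j/2 .$$
There are two cases.

*Case I: $c\in S_J$.* Let $i\ge2$ be the first index with $c\in S_i$. By (4.6.1), $\Delta(g_j)=0$ for $j<i-1$, and $\Delta(g_{i-1})\ge-2t_{i-1}\beta_{i-1}$. By (4.2.2), $\Delta(g_i)\ge2t_{i-1}\beta_{i-1}$. The later terms are positive. Hence $\sum_j\Delta(g_j)\ge0$.

*Case II: $c\notin S_J$.* By (4.6.1), only $g_J$ can be non-zero on $c$. Hence $\sum_j\Delta(g_j)\ge-2t_J\beta_J\ge-2L^{44J}/k$.

In both cases, the term $\langle G_cw,u\rangle$ contributes to $\Delta(g)$ the amount
$$L^{-2}\bigl(1-\langle u,u_c\rangle\bigr)\ \ge\ L^{-2}\eta\ >\ 2L^{44J}/k .$$
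Therefore $\Delta(g)>0$, and the tuple is exposed.

Finally, we average over the tuple. By (4.3.1) and (4.2.3), some choice of the matrices $G_c$ and the maps $h_{j,b}$ gives
$$p_k(\mathcal F)\ \le\ \frac{k^2}{|U|}+(3J+2)k^{-D}\ \le\ 2k^2(2\eta)^{(D-1)/2}\ \le\ \Bigl(\frac{L^{48J}}k\Bigr)^{D/2}.$$
Since $J\le2\ln k/\ln D$, the proposition follows. ∎

**(4.7) Proof of Theorem 1.2.** Let $T=\min\{k,d/k\}$. If $\theta\ge1$, then any centrally symmetric $d$-dimensional polytope with $N$ vertices will do. Otherwise $k\ge T>\ln^Ck$. If $C$ is large enough, this forces $k$ to be large and $D=\lfloor\sqrt T\rfloor$ to lie between $L^{100}$ and $k$.

Take $\mathcal F$ from Proposition 4.1. Then $\dim\mathcal F+3k\le(1+C_4/L)Dk$, so Lemma 2.4 applies with
$$r=\left\lfloor\frac d{(1+C_4/L)Dk}\right\rfloor .$$
Since $d/(Dk)\ge\sqrt T\ge L$, we have $rD\ge(1-C_5/L)\,d/k$. Consequently,
$$\ln\frac1{p_k(\mathcal F)^r}\ \ge\ \Bigl(1-\frac{C_5}L\Bigr)\Bigl(1-96\frac{\ln L}{\ln D}\Bigr)\frac{d\ln k}{2k}\ \ge\ (1-\theta)\frac{d\ln k}{2k}.$$
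The last step holds for large $C$, because $\ln D\ge\frac13\ln T$ and $L\ge\ln T$. ∎

**(4.8) Proof of Corollary 1.3.** The upper bound follows from Theorem 1.2. Every $(k-1)$-dimensional face is determined by $k$ of its vertices, no two of them antipodal, so $\nu\ge\nu_0$. Also,
$$\binom Nk\frac{k!}{N^k}=\prod_{i=0}^{k-1}\Bigl(1-\frac iN\Bigr)\ \ge\ \prod_{i=0}^{k-1}\Bigl(1-\frac i{N-i}\Bigr)=1-\nu_0\ \ge\ 1-\nu .$$
Theorem 1.1 therefore gives $(1-\nu)^2\le1-(Ck)^{-d/(2k-2)}$, and the lower bound follows.

To obtain the statement about $\delta_k$, let $N\to\infty$ and then $d\to\infty$, noting that $\theta=C\ln\ln k/\ln k$ for $d\ge k^2$. ∎

## 5. Connections to error-correcting codes

Let $A$ be a real $d\times n$ matrix with columns $a_1,\ldots,a_n$. We regard its kernel as a code of length $n$ with $d$ parity checks. Suppose that a codeword is corrupted by adding a vector $e$ with $k$ non-zero entries. The linear programming decoder of [CT05] and [RV05] looks for $e$ by minimizing $\|x\|_1$ subject to $Ax=Ae$.

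By duality, $e$ is a minimizer if and only if some linear functional equals $\operatorname{sign}e_i$ at $a_i$ for all $i$ in the support of $e$, and has absolute value at most $1$ at the other columns. The minimizer is unique if these inequalities are strict and the columns in the support are linearly independent.

Let the support and the signs of $e$ be uniformly random. Let $q(d,n,k)$ be the infimum, over all matrices $A$, of the probability that $e$ is not the unique minimizer. For $k\ge3$ and $n\ge d\ge2k$, our results give
$$(Ck)^{-d/(2k-2)}-\frac{k^2}n\ \le\ q(d,n,k)\ \le\ k^{-(1-\theta)d/(2k)} .$$
For the upper bound, take as columns the vectors $v_z$ from the proof of Lemma 2.4, with $N=2n$. For the lower bound, apply Proposition 3.1 to the signed columns of $A$ within their span. The term $k^2/n$ accounts for repeated indices.

Thus, for long codes, the number of checks needed to bring the failure probability down to $q$ is
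$$d=(2+o(1))\,\frac{k\ln(1/q)}{\ln k},$$
provided that $k\to\infty$ and $\ln(1/q)$ grows faster than every power of $\ln k$. This number does not depend on the length of the code. By contrast, a Gaussian matrix needs about $2k\ln(n/d)$ checks [DT09].
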